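# A short proof of the parametrized compactness theorem under bounded Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Xu proved that Gromov–Hausdorff close almost Riemannian submersions are isomorphic by almost isometric diffeomorphisms, given bounds on Ricci curvature, injectivity radius, the second fundamental form of the fibres and the integrability tensor. We give a short proof whose only non-elementary input is Anderson's harmonic radius estimate. The proof needs no bound on the integrability tensor, allows any bounded distortion, and gives the optimal bi-Lipschitz constant.

## 1. Introduction

Riemannian manifolds are smooth, complete, connected and without boundary. Fibres of maps may be disconnected. A smooth submersion $f:M\to N$ is a *$\delta$-Riemannian submersion* if
$$e^{-\delta}|v|\le |df(v)|\le e^{\delta}|v|\qquad\text{for all } v\perp\ker df .$$
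Write $\mathrm{II}_f$ for the second fundamental form of its fibres. The integrability tensor $A_f(X,Y)$ is the vertical part of $[X,Y]$ for horizontal $X,Y$.

An *$\epsilon$-approximation* is a map, not necessarily continuous, that changes distances by less than $\epsilon$ and has $\epsilon$-dense image. Maps $f_i:M_i\to N_i$ ($i=1,2$) are *$\epsilon$-close* if there are $\epsilon$-approximations $\phi:M_1\to M_2$ and $\psi:N_1\to N_2$ with $d(\psi f_1,f_2\phi)\le\epsilon$. Distances between maps are uniform distances.

### Known results

**Theorem A** (Li–Xu [LX]). *Given $m,\lambda,\mu,\rho>0$, there are $\delta_0,\epsilon_0>0$ such that the following holds for $0\le\delta<\delta_0$ and $0<\epsilon<\epsilon_0$. Let $f_i:M_i^m\to N_i^n$ be $\epsilon$-close $\delta$-Riemannian submersions with $|\mathrm{II}_{f_i}|,|A_{f_i}|\le\mu$. Suppose all four manifolds have $|\mathrm{Ric}|\le\lambda$, $\mathrm{inj}\ge\rho$ and $\mathrm{diam}\le D$. Then there are an $e^{\varkappa(\delta,\epsilon)}$-bi-Lipschitz diffeomorphism $\Phi:M_1\to M_2$ and an $e^{\varkappa(\epsilon)}$-bi-Lipschitz diffeomorphism $\Psi:N_1\to N_2$ with $\Psi f_1=f_2\Phi$.*

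The functions $\varkappa$ depend only on $m,\lambda,\mu,\rho$, and tend to $0$ with their arguments.

Earlier, Cheeger, Fukaya and Gromov [CFG, Appendix 2] proved stability of fibrations under bounds on higher derivatives. Tapp [T] proved finiteness results for Riemannian submersions under sectional curvature bounds. Rong and Xu [RX] proved stability up to homeomorphism under a lower sectional curvature bound.

The difficulty in Theorem A is that $df_1$ and $df_2$ need not be close. Li and Xu first identify the manifolds by Anderson's compactness theorem, and then define $\Phi$ by horizontal lifting. To estimate $d\Phi$ they use:

- variation estimates for horizontal lifts, which need the bound on $A_f$;
- Rauch comparison, for which they smooth the base by Ricci flow;
- closeness of the vertical distributions, which they derive from the classification of Euclidean submetries, a deviation estimate for curves and a holonomy estimate.

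The later stability theorems for collapsed manifolds in [JX] and [JKX] use the same lifting construction and variation estimates. I know of no other proof of Theorem A.

### What is new

We prove the following statement without any of the ingredients just listed, except for closeness of the vertical spaces, of which we give a direct proof.

**Theorem 1.** *Given $m,\lambda,\mu,\rho,\Delta,\eta>0$, there is $\epsilon>0$ such that the following holds for all $\delta\in[0,\Delta]$. Let $f_i:M_i^m\to N_i^n$ be $\epsilon$-close $\delta$-Riemannian submersions with $|\mathrm{II}_{f_i}|\le\mu$. Suppose all four manifolds have $|\mathrm{Ric}|\le\lambda$ and $\mathrm{inj}\ge\rho$. Then there are an $e^{2\delta+\eta}$-bi-Lipschitz diffeomorphism $\Phi:M_1\to M_2$ and an $e^{\eta}$-bi-Lipschitz diffeomorphism $\Psi:N_1\to N_2$ with $\Psi f_1=f_2\Phi$.*

There is no hypothesis on $A_f$ or on the diameter, and $\delta$ need not be small. The exponent $2\delta$ is optimal (§4).

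To obtain Theorem A, take $\delta_0=\Delta=1$. Choose $\epsilon_k\downarrow0$ so that $\epsilon_k$ works for $\eta=1/k$, and let $\epsilon_0=\epsilon_1$. Put $\varkappa(\epsilon)=1/k$ on $(\epsilon_{k+1},\epsilon_k]$ and $\varkappa(\delta,\epsilon)=2\delta+\varkappa(\epsilon)$. We do not treat the collapsed and equivariant variants also stated in [LX].

The idea is as follows. At scale $\sqrt\epsilon$, the fibres of both maps are almost parallel to one subspace. If $\pi$ is the projection onto it, then $(f_1,\pi)$ and $(f_2,\pi)$ are charts, and matching them gives local isomorphisms. These local isomorphisms already agree in the base coordinate, so we glue them by interpolating only the coordinate $\pi$. No derivative of the horizontal distribution is ever estimated. When the base is a point, the same construction produces $\Psi$.

Comparing vertical spaces instead of differentials, by means of fibre geodesics after rescaling, is an idea of Li and Xu. Successive gluing of local maps goes back to Cheeger [C]. Gluing by colour classes with shrinking radii is used in [CC, Appendix 1]; see also [GV]. A gluing theorem for $C^1$-close submersions appears in [PW]. We use no result from these papers.

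## 2. Two standard tools and a reduction

The first tool concerns a single manifold. We state only the part we need.

**Anderson's harmonic radius estimate** ([A]; see also [HH]). *For every $m$ and $\sigma>0$ there is $r>0$ with the following property. In an $m$-manifold with $|\mathrm{Ric}|\le1$ and $\mathrm{inj}\ge1$, every point is the centre of a smooth chart, defined on the Euclidean ball of radius $r$, in which*
$$|g_{ab}-\delta_{ab}|+r\,|\partial_c g_{ab}|\le\sigma .$$

The second is the classical quantitative inverse function theorem (cf. [J]). We write $\mathbb B_r(a)$ for open Euclidean balls, $\mathbb B_r=\mathbb B_r(0)$, and $B(p,r)$ for open metric balls.

**Lemma 2.** *Let $H:\mathbb B_{L^2R}\subset\mathbb R^m\to\mathbb R^m$ be smooth, with all singular values of $dH$ in $[1/L,L]$. Then $H$ has a smooth $L$-Lipschitz right inverse $G$ on $\mathbb B_{LR}(H(0))$ such that $GH=\mathrm{id}$ on $\mathbb B_R$.*

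*Proof.* For $y\in\mathbb B_{LR}(H(0))$, solve $\dot x=(dH_x)^{-1}(y-H(0))$ with $x(0)=0$. The speed is at most $L|y-H(0)|<L^2R$, so the solution exists on $[0,1]$. Put $G(y)=x(1)$. Then $G$ is smooth and $HG=\mathrm{id}$, so $|dG|\le L$. The set $\{x\in\mathbb B_R: GH(x)=x\}$ contains $0$ and is closed in $\mathbb B_R$. It is also open, because $HGH=H$ and $H$ is locally injective. ∎

From now on, manifolds and maps depend on a suppressed index $j\to\infty$. Assertions are made for large $j$, and "fixed" or "bounded" means independently of $j$.

**Proposition 3.** *Fix $m\ge n\ge0$ and $\delta\ge0$. Let $M^m$, $M'^m$, $N^n$ satisfy $\sup|\mathrm{Ric}|\to0$ and $\mathrm{inj}\to\infty$, where a point counts as such a manifold. Let $f:M\to N$ and $f':M'\to N$ be $(\delta+o(1))$-Riemannian submersions with $\sup|\mathrm{II}_f|\to0$ and $\sup|\mathrm{II}_{f'}|\to0$. Let $\phi:M\to M'$ be an $o(1)$-approximation with $d(f'\phi,f)\to0$.*

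*Then there is an $e^{2\delta+o(1)}$-bi-Lipschitz diffeomorphism $\Phi:M\to M'$ with $f'\Phi=f$ and $d(\Phi,\phi)\to0$.*

*Proof of Theorem 1 from Proposition 3.* If the theorem fails, there is a sequence of counterexamples with $\epsilon_j\to0$. Pass to a subsequence with $n$ fixed and $\delta_j\to\delta$. Multiply all distances by $\epsilon_j^{-1/2}$. This changes neither $\delta_j$ nor any bi-Lipschitz constant. The maps are now $\sqrt{\epsilon_j}$-close, and
$$|\mathrm{Ric}|\le\lambda\epsilon_j,\qquad \mathrm{inj}\ge\rho/\sqrt{\epsilon_j},\qquad |\mathrm{II}_{f_i}|\le\mu\sqrt{\epsilon_j}.$$

The maps from $N_1$ and $N_2$ to a point are $0$-Riemannian submersions with $\mathrm{II}=0$. Applied to them and to $\psi$, the proposition gives an $e^{o(1)}$-bi-Lipschitz diffeomorphism $\Psi:N_1\to N_2$ with $d(\Psi,\psi)\to0$.

Now $\Psi f_1$ is a $(\delta+o(1))$-Riemannian submersion with the same fibres as $f_1$. Applied to $\Psi f_1$, $f_2$ and $\phi$, the proposition gives an $e^{2\delta+o(1)}$-bi-Lipschitz diffeomorphism $\Phi$ with $f_2\Phi=\Psi f_1$. This is a contradiction for large $j$. ∎

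## 3. Proof of Proposition 3

Put $L=2e^\delta$. The maps $f$ and $f'$ are $L$-Lipschitz. Horizontal lifting increases lengths by a factor of at most $L$, so lifts of paths exist by completeness.

### Step 1. Charts

By scaling, Anderson's estimate gives charts whose radii tend to $\infty$ and in which the metric tends to the Euclidean one in $C^1$. For each $p\in M$, choose such charts of $M$, $M'$, $N$ centred at $p$, $\phi(p)$, $f(p)$. Call them the *charts at $p$*.

Below, every $o(1)$ is uniform in $p$. It is also uniform as coordinates and time parameters range over any fixed bounded set.

In these charts the Christoffel symbols are $o(1)$. Each chart contains the metric ball of any fixed radius about its centre, and $d(x,y)=|x-y|+o(1)$. On bounded sets we may therefore regard $f$, $f'$ and $\phi$ as maps between Euclidean spaces, with $f(0)=0$ and $\phi(0)=0$.

Polarization gives $\langle\phi x,\phi y\rangle=\langle x,y\rangle+o(1)$. In particular, $\phi$ maps the standard basis $e_a$ to an almost orthonormal basis. After an orthogonal change of the chart of $M'$, we have $\phi(e_a)=e_a+o(1)$. Taking $y=e_a$, and then using $f'\phi=f+o(1)$, we get
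$$\phi=\mathrm{id}+o(1),\qquad f'=f+o(1).\tag{1}$$

### Step 2. The fibres are almost parallel

Let $V=\ker df_0\subset\mathbb R^m$, and let $\pi$ be the Euclidean orthogonal projection onto $V$.

**Lemma 4.** *For bounded $x$, the orthogonal projections onto $\ker df_x$ and $\ker df'_x$ are $\pi+o(1)$.*

*Proof.* We may assume $m>n$. The fibres are closed submanifolds, hence complete. A unit speed geodesic $c$ of a fibre of $f$ or $f'$ satisfies $\ddot c=\mathrm{II}(\dot c,\dot c)-\Gamma(\dot c,\dot c)=o(1)$. Therefore
$$c(t)=c(0)+t\,\dot c(0)+o(1).\tag{2}$$

We claim that
$$\operatorname{dist}(x,V)\le L|f(x)|+o(1).\tag{3}$$
Fix $R$, and let $Z$ be the fibre of $f$ through $p$. For $x\in B(p,R)$, lift the minimal geodesic from $f(x)$ to $f(p)$ horizontally, starting at $x$. Call the endpoint $z(x)\in Z$. Since $\mathrm{inj}\,N>LR$, the map $z$ is continuous. Moreover $z(p)=p$ and
$$d(x,z(x))\le L\,d(f(x),f(p))\le L^2R .$$
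Thus $C=z(B(p,R))$ is connected, contains $p$, and lies in $B(p,T-1)$, where $T=(1+L^2)R+1$.

By (2), the points of $Z$ at intrinsic distance exactly $T$ from $p$ have distance $T+o(1)$ from $p$ in $M$. So $C$ contains none of them. Being connected, $C$ lies in the intrinsic $T$-ball of $Z$ about $p$. By (2) again, this ball lies within $o(1)$ of $T_pZ=V$. Hence $\operatorname{dist}(x,V)\le|x-z(x)|+o(1)$, which gives (3).

Now let $v$ be a unit vector in $\ker df_x$ or $\ker df'_x$, and let $c$ be the fibre geodesic with $\dot c(0)=v$. In both cases $f(c(t))=f(x)+o(1)$, by (1). For each fixed $t>0$, (2) and (3) give $\operatorname{dist}(x+tv,V)\le L|f(x)|+o(1)$. Hence
$$\operatorname{dist}(v,V)\le\frac{|x|+L|f(x)|}{t}+o(1).$$
The numerator is bounded and $t$ is arbitrary, so $\operatorname{dist}(v,V)=o(1)$. Both kernels have the same dimension as $V$, and the lemma follows. ∎

Define maps into $\mathbb R^n\times V\cong\mathbb R^m$ by
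$$F=(f,\pi),\qquad F'=(f',\pi).$$
If $v=v^\perp+v^\top$ is the splitting into horizontal and vertical parts, Lemma 4 gives
$$|dF(v)|^2=|df(v^\perp)|^2+|v^\top|^2+o(1)|v|^2,$$
and likewise for $F'$. Thus
$$\text{the singular values of $dF$ and $dF'$ lie in }[e^{-\delta-o(1)},e^{\delta+o(1)}].\tag{4}$$
By Lemma 2, $F'$ has a smooth $L$-Lipschitz right inverse $G$ on $\mathbb B_{3L}(F'(0))$, with $GF'=\mathrm{id}$ on $\mathbb B_3$.

### Step 3. Good maps

Let $U\subset M$ be open. Call a (sequence of) smooth maps $\Theta:U\to M'$ *good* if $f'\Theta=f$, $d(\Theta,\phi|_U)\to0$, and
$$\pi\circ d\Theta_x=\pi+o(1)\quad\text{in the charts at $p$, whenever }x\in U\cap B(p,2).\tag{5}$$
Together with $f'\Theta=f$, condition (5) says that $dF'\circ d\Theta_x=dF_x+o(1)$. By (4),
$$\text{the singular values of $d\Theta_x$ lie in }[e^{-2\delta-o(1)},e^{2\delta+o(1)}].\tag{6}$$

*Given the first two conditions, it suffices to check (5) for one $p$ for each $x$.* To see this, suppose (5) holds at $x$ for $p$, and let $d(q,x)<2$. Let $\tau$ and $\tau'$ be the coordinate changes on $M$ and $M'$ from the charts at $p$ to those at $q$.

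Their differentials are orthogonal up to $o(1)$. Their second derivatives are $o(1)$, by the transformation rule for Christoffel symbols. Also $\tau'=\tau+o(1)$ by (1). Taylor's formula now shows that, on bounded sets, both $d\tau$ and $d\tau'$ equal $Q+o(1)$ for a single orthogonal matrix $Q$.

Since $\ker df$ does not depend on coordinates, Lemma 4 shows that $Q$ carries the subspace $V$ for $p$ to the one for $q$, up to $o(1)$. So, up to $o(1)$, passing from $p$ to $q$ conjugates both $\pi$ and the bounded matrix $d\Theta_x$ by $Q$. This preserves (5).

### Step 4. Gluing

Let $X\subset M$ be a maximal set with pairwise distances at least $1$. By Euclidean packing in the charts, a ball of radius $4$ contains at most $K=21^m$ points of $X$. Greedy colouring therefore splits $X$ into classes $X_1,\dots,X_K$, each with pairwise distances at least $4$.

Put $r_k=2-k/K$, and let $U_k$ be the open $r_k$-neighbourhood of $X_1\cup\dots\cup X_k$. Then $U_0=\emptyset$ and $U_K=M$. We construct a good map on $U_k$ by induction on $k$.

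Let $\Theta$ be good on $U_{k-1}$. Let $Y=X_1\cup\dots\cup X_{k-1}$, and let $W$ be the open $r_k$-neighbourhood of $Y$. Fix a smooth $\beta:[0,\infty)\to[0,1]$ that equals $1$ on $[0,r_k]$ and has support in $[0,r_{k-1})$. Set
$$\chi=1-\prod_{q\in Y}\bigl(1-\beta(d(q,\cdot))\bigr).$$
This function is smooth because $\mathrm{inj}\,M>2$. It equals $1$ on $W$ and has support in $U_{k-1}$. A ball of radius $2$ contains at most one point of each class, so $|d\chi|\le K\max|\beta'|$.

For $p\in X_k$, use the charts at $p$ to define, on $B(p,2)$,
$$w=\chi\cdot(\pi\Theta-\pi),\qquad \Theta_p=G\circ(f,\ \pi+w),$$
where $w$ is extended by zero outside $U_{k-1}$.

Since $\Theta$ is good and $d\chi$ is bounded, (1) and (5) give $w=o(1)$ and $dw=o(1)$. Thus $(f,\pi+w)=F'+o(1)$, and this map sends $B(p,2)$ into the domain of $G$. The properties of $G$ give
$$\Theta_p=\mathrm{id}+o(1),\qquad f'\Theta_p=f,\qquad \pi\Theta_p=\pi+w .$$
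By (1) and Step 3, $\Theta_p$ is good, uniformly in $p$.

On $W\cap B(p,2)$ we have $\chi=1$, so $\Theta_p=GF'\Theta=\Theta$ there. The balls $B(p,2)$, $p\in X_k$, are disjoint. Hence $\Theta|_W$ and the maps $\Theta_p$ together define a good map on a set containing $U_k$.

The number of steps is fixed, so the induction ends with a good map $\Phi:M\to M'$.

### Step 5. The map $\Phi$ is a diffeomorphism

By (6), $\Phi$ is a local diffeomorphism. Apply Lemma 2 to $\Phi$ in the charts at any $p$, with $R=1$ and with $L^2$ in place of $L$. It shows that $\Phi$ is injective on $B(p,1/2)$ and that its image contains $B(\Phi(p),1)$.

Since $M'$ is connected, $\Phi$ is onto. If $\Phi(x)=\Phi(p)$, then $d(\phi(x),\phi(p))=o(1)$, so $d(x,p)=o(1)$ and hence $x=p$. Thus $\Phi$ is a diffeomorphism. By (6) it is $e^{2\delta+o(1)}$-bi-Lipschitz. This proves Proposition 3, and with it Theorems 1 and A. ∎

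## 4. Two examples

**The other hypotheses do not bound $A_f$.** On flat tori with periods $2\pi$, define, for large integers $\nu$,
$$f_\nu(x,y,z)=\bigl(x,\ y+\nu^{-4}\sin(\nu^3x)\sin(\nu^2z)\bigr).$$
These are $O(1/\nu)$-Riemannian submersions that converge to the standard projection. Their fibres have curvature at most $1$. The fields $\partial_x$ and $\partial_y+\nu^{-2}\sin(\nu^3x)\cos(\nu^2z)\,\partial_z$ are horizontal, and their bracket at the origin is the vertical vector $\nu\,\partial_z$. So $\sup|A_{f_\nu}|\to\infty$.

**The exponent $2\delta$ is optimal.** Let $\delta>0$ and let all four manifolds be the unit circle. Take diffeomorphisms $f_1,f_2$ with derivatives in $[e^{-\delta},e^\delta]$, as $C^0$-close to the identity as we wish. Choose $f_1$ to have derivative $e^\delta$ on a short arc $I$. Then choose $f_2$ so that $f_2^{-1}$ has derivative $e^\delta$ somewhere on every arc of length $e^{-\eta}|I|$. If $\Psi$ is an $e^\eta$-bi-Lipschitz diffeomorphism, then $\Psi f_1(I)$ contains such an arc. So $\Phi=f_2^{-1}\Psi f_1$ satisfies $|d\Phi|\ge e^{2\delta-\eta}$ at some point.
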